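\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pica}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\pibi}{\Pi^1_1\mbox{-}\mathsf{CA}+\mathsf{BI}}
\newcommand{\tlpp}{\mathsf{TLPP}}
\newcommand{\llpp}{\mathsf{LLPP}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rst}{{\restriction}}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\comb}{comb}
\DeclareMathOperator{\word}{word}
\DeclareMathOperator{\body}{body}

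\title{Generalized Kruskal's Theorem, graph minors and leftmost paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalized Kruskal's Theorem says that the finite trees labelled by a better quasi-order form a better quasi-order. We show that, over $\aca$, it is equivalent to Towsner's transfinite leftmost path principle. The same holds for its special case on unlabelled binary trees. So, although the well quasi-ordering of binary trees amounts only to the well-foundedness of $\varepsilon_0$, their better quasi-ordering does not follow from full bar induction. This confirms, for trees, the conjecture of Pakhomov and Sold\`a that their analysis of Generalized Higman's Theorem does not extend to stronger operators.

The method also applies to the open problem of whether the finite graphs are better quasi-ordered by minors. We show that a positive answer places every set in an $\omega$-model of $\pibi$. Such an answer therefore cannot be proved in this theory, which does prove the Graph Minor Theorem.
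\end{abstract}

\maketitle

\section{Introduction}

This paper determines the logical strength of the statement ``if $Q$ is a better quasi-order (bqo), then so is $T(Q)$'', where $T(Q)$ is the set of finite $Q$-labelled trees under homeomorphic embedding. We call it Generalized Kruskal's Theorem. It is part of the theorem for which Nash-Williams \cite{NW} invented bqos, in the labelled form given by Laver \cite{Laver}.

The analogous question for finite sequences has a long history. Marcone \cite{Marcone} proved Generalized Higman's Theorem in $\pica$ using locally minimal bad arrays. Towsner \cite{Towsner} adapted that proof to his transfinite leftmost path principle $\tlpp$. Recently Pakhomov and Sold\`a \cite{PS} removed minimality altogether and obtained a proof in $\atr$, by showing that the iterated ideals of $Q^{<\omega}$ are about as complex as the iterated power sets of $Q$. In \cite[Section 8.3]{PS} they ask whether something similar is true of $T(Q)$, and conjecture that the phenomenon is confined to operators of about the strength of Higman's. We show that for trees Towsner's principle is exactly what is needed.

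\begin{Theorem}\label{thm:trees}
($\aca$) The following are equivalent:
\begin{enumerate}
\item $\tlpp$;
\item Generalized Kruskal's Theorem;
\item the finite unrooted trees form a bqo under the minor relation;
\item the finite unlabelled binary trees form a bqo under homeomorphic embedding.
\end{enumerate}
\end{Theorem}

The corresponding statements about well quasi-orders (wqos) are much weaker. For binary trees one gets the well-foundedness of $\varepsilon_0$, by a result of de Jongh (see \cite{FreundCom}). Kruskal's Theorem is provable in the theory $\mathsf{BI}$ of bar induction, by Rathjen and Weiermann \cite{RW}. In contrast, $\tlpp$ implies that every set lies in an $\omega$-model of $\mathsf{BI}$ \cite[Section 2]{FreundPI}. Hence none of (2)--(4) is provable in $\mathsf{BI}$, or in its subtheory $\atr$. Earlier lower bounds for bqo statements about finite objects are due to Freund \cite{FreundHig,Freund3}, and lie below $\atr$. The first reversal to $\tlpp$, for a version of Caristi's fixed point theorem, is in \cite{FSTY}.

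It is a well-known open problem whether the Graph Minor Theorem \cite{RS} remains true with bqo in place of wqo (see \cite{Pequignot}). Thomas \cite{Thomas} settled the case of bounded tree-width. The Graph Minor Theorem is unprovable in $\pica$ by Friedman, Robertson and Seymour \cite{FRS}, and provable in $\pibi$ by Krombholz and Rathjen \cite{KR}. We do not decide the open problem, but we show that a positive solution needs stronger axioms than these.

\begin{Theorem}\label{thm:graphs}
($\aca$) If the finite graphs form a bqo under the minor relation, then every set belongs to a countable coded $\omega$-model of $\pibi$.
\end{Theorem}

By G\"odel's second incompleteness theorem, it follows that $\pibi$ does not prove that the finite graphs are a bqo.

Both lower bounds pass through finite trees with ordinal labels, which we call \emph{skeletons} and define in Section~\ref{sec:def}. They are compared by a weak form of the gap condition of Friedman \cite{SimpsonGap} and K\v{r}\'{\i}\v{z} \cite{Kriz}. In Section~\ref{sec:skel} we turn a failure of a leftmost path principle into a bad sequence of skeletons. The way this construction handles Turing jumps, through finite approximations that get cut back, is inspired by the reversals of Hirst \cite{Hirst} and of Marcone and Montalb\'an \cite{MM}.

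The second step replaces the ordinal labels by natural numbers. This is where arrays do more than sequences: the value of an array at $X$ may depend on the value at the shift $X^-$. We can thus arrange that the number representing $\lambda$ at $X$ is much larger than the numbers representing smaller ordinals at $X^-$. In Section~\ref{sec:trees} these numbers are exponents in nested repetitions of words, an idea suggested by the description of iterated ideals through nested stars in \cite[Section 7]{PS}. In Section~\ref{sec:graphs} they are sizes of edge cuts, following the use of connectivity in \cite{FRS}. Section~\ref{sec:upper} derives Generalized Kruskal's Theorem from $\tlpp$ and completes the proof of Theorem~\ref{thm:trees}.

\section{Basic definitions}\label{sec:def}

We work in second-order arithmetic, for which we refer to \cite{Simpson}. Each statement carries the theory in which it is proved.

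For an infinite $X\subseteq\N$ we write $x_0<x_1<\dots$ for its elements and put $X^-=X\setminus\{x_0\}$. A \emph{front} on an infinite set $B$ is a set $F$ of non-empty finite subsets of $B$ such that each infinite $X\subseteq B$ has exactly one initial segment in $F$, its \emph{$F$-segment}. An \emph{array} in a quasi-order $Q$ is a map $f\colon F\to Q$, and $f(X)$ denotes its value on the $F$-segment of $X$. The array is \emph{bad} if $f(X)\not\le f(X^-)$ for all infinite $X\subseteq B$. We call $Q$ a \emph{bqo} if it has no bad array.

The elements of $T(Q)$ are finite rooted trees with nodes labelled in $Q$ and no order on the children. An \emph{embedding} is an injection that preserves infima and weakly increases labels. A tree is \emph{binary} if each node has zero or two children. Every node counts as a descendant of itself. If $w$ is a descendant of $v$, then $(v,w]$ is the path from $v$ to $w$ with $v$ removed.

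For a well-order $\alpha$, the jump $Z^{(\alpha)}$ is $Z\oplus J$, where $J\subseteq\alpha\times\N$ and $(\delta,e)\in J$ holds exactly when machine $e$ halts with oracle $Z\oplus(J\cap(\delta\times\N))$.

\begin{Definition}
A \emph{layered tree} consists of a tree $T\subseteq\N^{<\N}$, a path $d$ through $T$, a well-order $\nu$ with least element $0$, and a map $\lv\colon\N\to\nu$ with $\lv(0)=0$. We require that for all $\sigma\in T$ and $\beta\in\nu$, replacing $\sigma(y)$ by $d(y)$ at every $y$ with $\lv(y)>\beta$ gives an element of $T$.

\emph{Row $\beta$} of a sequence $f$ is the list of the values $f(y)$ with $\lv(y)=\beta$, in increasing order of $y$. A path $g$ is \emph{to the left of} $f$ if, for some $\beta$, the rows below $\beta$ coincide and row $\beta$ of $g$ is lexicographically smaller than that of $f$.

The \emph{layered leftmost path principle} $\llpp$ is the following statement. For each layered tree, each well-order $\alpha$, and each set $A$ computing both, there is a path $f$ such that $(A\oplus f)^{(\alpha)}$ exists and computes no path to the left of $f$. The principle $\tlpp$ is the case $\nu=1$.
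\end{Definition}

Towsner's formulation of $\tlpp$ has no parameter $A$ and does not assert that the jump exists. It is equivalent to ours, since $A$ can be coded into the tree and his principle implies $\atr$ \cite{Towsner}. Finite iterations of such principles were studied by Suzuki and Yokoyama \cite{SY}.

\begin{Definition}
Let $\Lambda$ and $R$ be well-orders, and let $0$ be the least element of $\Lambda$. A \emph{skeleton} is a finite rooted tree in which each node $u$ has a \emph{level} $\ell(u)\in\Lambda$ and a \emph{rank} $\rho(u)\in R$. The root has level $0$, and each child has smaller rank than its parent. A child is \emph{ascending} if its level is greater than that of its parent. A skeleton is \emph{simple} if each child is ascending or has level $0$.

A map $h\colon S\to S'$ between skeletons is a \emph{gap map} if the following hold for every node $u$ and every child $u'$ of $u$:
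\begin{enumerate}[label=(G\arabic*)]
\item $\ell(h(u))\ge\ell(u)$ and $\rho(h(u))\ge\rho(u)$;
\item if $u'$ is ascending, then $h(u')$ is a descendant of $h(u)$, and all nodes of $(h(u),h(u')]$ have level $>\ell(u)$;
\item otherwise, $h(u')$ is a proper descendant of $h(u)$, and all nodes of $(h(u),h(u')]$ have level $\ge\ell(u')$.
\end{enumerate}
A sequence $(S_n)_{n\in\N}$ of skeletons over the same $\Lambda$ and $R$ is \emph{bad} if there is no gap map $S_n\to S_m$ with $n<m$.
\end{Definition}

Gap maps need not be injective and need not preserve the root.

\section{Leftmost paths and skeletons}\label{sec:skel}

This section is devoted to the following result.

\begin{Theorem}\label{thm:skel}
($\aca$) If $\llpp$ fails, there is a bad sequence of skeletons. If $\tlpp$ fails, there is a bad sequence of simple skeletons.
\end{Theorem}

Fix a layered tree $(T,d,\nu,\lv)$, a well-order $\alpha$ and a set $A$ for which $\llpp$ fails.

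We record a path together with its jumps in a single function on $\N$, whose arguments we call \emph{coordinates}. The coordinate $2y$ has level $\lv(y)$ and will hold the $y$-th entry of the path. The odd coordinates are identified with the pairs $(\delta,e)\in(\alpha+\omega)\times\N$, and $(\delta,e)$ has level $\nu+\delta$. We call the levels in $\nu$ \emph{free} and the others \emph{computed}. Rows are defined as before.

A \emph{history} is a function $H$ on the coordinates such that $f(y)=H(2y)$ is a path of $T$ and the following holds. If machine $e$ halts with oracle
\[
A\oplus f\oplus\{(\delta',e'):\delta'<\delta\text{ and }H(\delta',e')\ne0\},
\]
then $H(\delta,e)$ is its run, and otherwise $H(\delta,e)=0$. Runs are coded by positive numbers and include all queries and answers. Each query that $A$ does not settle concerns a single coordinate of lower level.

From $A\oplus H$ we can uniformly compute $(A\oplus f)^{(\alpha)}$ and its finite jumps. By assumption $(A\oplus f)^{(\alpha)}$ computes a path to the left of $f$, and a fixed finite number of jumps finds the least index of such a path. So there is a Turing functional $\Phi$ which, given $A\oplus H$ for any history $H$, outputs a free level $\beta$ and a path $g$ that is to the left of $f$, with the first difference in row $\beta$.

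We now define finite approximations to histories. Their sizes may be half-integers, which will serve to break ties.

\begin{Definition}
A \emph{piece} $p$ has a size $|p|\in\{\frac12,1,\frac32,\dots\}$ and assigns numbers to those coordinates $x<|p|$ whose level is at most some bound. We say that $p$ \emph{exhibits} a run for $(\delta,e)$ if machine $e$ halts with all its queries answered by $A$ and $p$. We require:
\begin{enumerate}[label=(P\arabic*)]
\item the values at the even coordinates below $|p|$, completed by $d$ where $p$ is undefined, form an element of $T$, and each free row of $p$ is lexicographically at most the corresponding part of the row of $d$;
\item for each odd $x$ in the domain of $p$: if $p(x)\ne0$, then $p(x)$ is a halting run whose answers agree with $A$, and with $p$ wherever $p$ is defined; and if $p$ exhibits a run for $x$, then $p(x)$ is this run.
\end{enumerate}
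The \emph{level} of $p$ is the largest level of a coordinate in its domain. We call $p$ \emph{total} if it is defined at all $x<|p|$.
\end{Definition}

The restriction $p\rst s$ to a smaller size $s$ is a piece, and so is the restriction of $p$ to the levels up to any given one. We write $p\sqsubseteq q$ if $|p|\le|q|$ and $p=q\rst|p|$, and $p\sqsubset q$ if moreover $|p|<|q|$.

Let $p$ be a piece whose level is at least the free level $\beta$. A piece $q$ of level $\beta$ is a \emph{left step} from $p$ if $|q|\le|p|$, the size $|q|$ is not an integer, $q$ agrees with $p$ on the levels below $\beta$, and row $\beta$ of $q$ is lexicographically smaller than row $\beta$ of $p\rst|q|$.

For total $p$, run $\Phi$ for $\lfloor|p|\rfloor$ steps with oracle $A\oplus p$. Suppose that this produces a level $\beta$ and an initial part of $g$. Among the restrictions of this part to the levels $\le\beta$ and to some size, let $\out(p)$ be the largest that is a left step from $p$ of level $\beta$. If there is none, $\out(p)$ is undefined. If $p\sqsubseteq p'$ are total and $\out(p)$ is defined, then $\out(p)\sqsubseteq\out(p')$ and the two have the same level.

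\begin{Lemma}\label{lem:theta}
($\aca$) There is a well-order $\Theta$ on the total pieces with the following property. If $p\sqsubset p'$ and $p\le_\Theta p'$, then $\out(p)$ is defined and $\out(p)\sqsubset\out(p')$.
\end{Lemma}
\begin{proof}
By (P1) and (P2), the union of an infinite $\sqsubset$-increasing sequence of total pieces is a history. Along such a sequence, $\out$ is therefore eventually defined and its size tends to infinity. Let $p'$ be a descendant of $p$ if $p\sqsubseteq p'$ and the two outputs are equal or both undefined. This makes the total pieces into a forest with no infinite branch. Its Kleene--Brouwer order is a well-order in which proper descendants come first. We obtain $\Theta$ from it by moving the pieces with undefined output above all the others.
\end{proof}

The nodes of our skeletons will be pieces, together with a \emph{terminal} copy $p^\dagger$ of each total piece $p$. The copy has the same size and values as $p$. Put $\Lambda=\nu+(\alpha+\omega)+\Theta$. A piece has the level defined above, and the level of $p^\dagger$ is the position of $p$ in $\Theta$.

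The well-order $R$ is the set of all nodes, and the rank of a node is the node itself. We compare nodes first by size. Pieces of equal size are compared lexicographically, where the coordinates are listed by level and then by magnitude, and ``undefined'' is larger than every number. We place $p^\dagger$ immediately below $p$.

For total $p$ let $\nxt(p)=p^\dagger$. Otherwise let $\gamma$ be the least level of a coordinate below $|p|$ at which $p$ is undefined, and obtain $\nxt(p)$ by filling in row $\gamma$. If $\gamma$ is free, we use the values of $d$. If $\gamma$ is computed, we use the run exhibited by $p$ where there is one, and $0$ elsewhere. The children of a node are as follows.
\begin{itemize}
\item A piece $p$ of free level $\beta$ has the child $\nxt(p)$. Its other children are the left steps from $p$ of level $\beta$ that differ from $p$ only at their last coordinate.
\item A piece $p$ of computed level $\beta$ has the child $\nxt(p)$. It also has the child $\nxt(p\rst x)$ for each coordinate $x<|p|$ of level $\beta$ with $p(x)=0$. We call this a \emph{truncation at $x$}.
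\item The only child of $p^\dagger$ is $\out(p)$, if this is defined.
\end{itemize}
Each node has finitely many children, all of smaller rank. Let $r_n$ be the piece of size $n+\frac12$ and level $0$ that agrees with $d$, and let $S_n$ be the tree obtained by unfolding the child relation from $r_n$. It is finite by K\"onig's Lemma, and hence a skeleton. Every child that is not a left step is ascending, so $S_n$ is simple when $\nu=1$.

Two properties of the nodes of $S_n$ are immediate from the construction. A node of free level has non-integer size. If $u$ has computed level $\beta$, then all non-zero entries in its row $\beta$ are runs exhibited by $u$, and $|u|$ is either a non-integer or a coordinate of level below $\beta$.

The next lemma completes the proof of Theorem~\ref{thm:skel}.

\begin{Lemma}
($\aca$) There is no gap map $h\colon S_n\to S_m$ with $n<m$.
\end{Lemma}
\begin{proof}
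Suppose that $h$ is one. Say that a node $u$ of level $\gamma$ \emph{leads} $v$ if
\begin{itemize}
\item $|v|>|u|$,
\item $v$ agrees with $u$ at all coordinates below $|u|$ of level $<\gamma$, and
\item if $\gamma$ is free, row $\gamma$ of $v\rst|u|$ is lexicographically at most that of $u$.
\end{itemize}
We show that the root leads its image, and that every node which leads its image has a child which does so too. This is absurd, as $S_n$ is finite.

\smallskip
\emph{Claim.} Let $u\in S_n$ have level $\gamma$. Let $v_0,\dots,v_k=h(u)$ be a downward path in $S_m$ with $|v_0|>|u|$. By (G1), all $v_i$ have rank at least $\rho(u)$, and so size at least $|u|$. Assume that
\begin{enumerate}[label=(\roman*)]
\item every $v_i$ agrees with $u$ at the coordinates below $|u|$ of level $<\gamma$;
\item if $\gamma$ is free and $\ell(v_i)\ge\gamma$, then row $\gamma$ of $v_i\rst|u|$ is at most that of $u$;
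\item no step of the path is a truncation at $|u|$.
\end{enumerate}
Then $u$ leads $h(u)$.

Since $\ell(h(u))\ge\gamma$, we need only exclude $|h(u)|=|u|$. In that case let $v_i$ be the first node on the path of size $|u|$. By (iii) it is a left step from $v_{i-1}$, of some free level $\delta$. This step changes a coordinate below $|u|$ of level $\delta$. So $\delta\ge\gamma$ by (i), and $\gamma$ is free. If $\delta=\gamma$, then (ii) for $v_{i-1}$ shows that row $\gamma$ of $v_i$ is strictly smaller than that of $u$. If $\delta>\gamma$, then row $\gamma$ of $v_i$ is at most that of $u$, and $v_i$ is defined at a coordinate of higher level, whereas $u$ is undefined at all of these. In both cases $\rho(v_i)<\rho(u)$, a contradiction. This proves the Claim.

\smallskip
Condition (iii) is automatic when $|u|$ is not an integer. The Claim applies to $u=r_n$ and the path from $r_m$ to $h(r_n)$, because (i) is vacuous and (ii) follows from (P1). So the root leads its image. Now let $u$ lead $v=h(u)$, and put $\beta=\ell(u)$.

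\emph{Case 1: $\beta$ is free, and row $\beta$ of $v\rst|u|$ differs from that of $u$.} Let $x$ be the first coordinate at which they differ, so that $v(x)<u(x)$. Let $u'$ be the restriction of $v$ to size $x+\frac12$ and to the levels $\le\beta$. Then $u'$ is a child of $u$. By (G3), the path from $v$ to $h(u')$ stays at levels $\ge\beta$. Apart from shortening them, its steps leave the rows below $\beta$ unchanged and can only decrease row $\beta$. So the Claim applies to $u'$.

\emph{Case 2: $\beta$ is free, and these rows agree.} Let $u'=\nxt(u)$. By (G2), the path from $v$ to $h(u')$ changes no value of level $\le\beta$. No coordinate below $|u|$ has a level strictly between $\beta$ and $\ell(u')$, so (i) holds. Condition (ii) follows from (P1), and the Claim applies to $u'$.

\emph{Case 3: $\beta$ is computed.} Each non-zero entry in row $\beta$ of $u$ is a run exhibited by $u$, hence also by $v$. By (P2), $v$ has the same entry. Let $s$ be the first coordinate of level $\beta$ below $|u|$ at which $u$ and $v$ differ, in which case $u(s)=0\ne v(s)$. If there is none, let $s=|u|$. Either way $u'=\nxt(u\rst s)$ is a child of $u$. For the path from $v$ to $h(u')$, condition (i) holds as in Case 2, and (ii) is vacuous. A truncation on this path takes place at a coordinate of level $>\beta$, or at a coordinate of level $\beta$ where $v$ is $0$. The size $s$ is of neither kind, so (iii) holds and the Claim applies to $u'$.

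\emph{Case 4: $u=p^\dagger$.} By (G1) we have $v=q^\dagger$ for some $q\ge_\Theta p$. Also $p\sqsubset q$, since $u$ leads $v$. By Lemma~\ref{lem:theta}, the child $u'=\out(p)$ exists and $u'\sqsubset\out(q)$. By (G3), the path from $v$ to $h(u')$ passes through $\out(q)$ and stays at levels $\ge\ell(u')$. As in Case 1, the Claim applies to $u'$ and the part of this path that starts at $\out(q)$.
\end{proof}

\section{Skeletons and arrays of binary trees}\label{sec:trees}

In this section and the next, we fix a sequence $(S_n)$ of skeletons over $\Lambda$ and $R$. Let $\Delta$ be the ordered sum $\Lambda+R$ followed by three new elements $\infty<\infty+1<\infty+2$. The \emph{labels} of a skeleton are its levels, its ranks, and these three elements. For infinite $X\subseteq\N$ and $\lambda\in\Delta$ we define
\begin{equation}\label{eq:scale}
N_X(\lambda)=9\,|S_{x_1}|^2\,P_X(\lambda),\qquad
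P_X(\lambda)=\prod_{\substack{\mu<\lambda\\ \mu\text{ a label of }S_{x_1}}}N_{X^-}(\mu).
\end{equation}
The tree of recursive calls is finitely branching, and the argument from $\Delta$ decreases along its branches. It is thus finite by K\"onig's Lemma. So $\aca$ proves that $N_X(\lambda)$ is well defined and is computed from a finite initial segment of $X$. Consequently, any finite object built effectively from $S_{x_0}$ and the values of $N_X$ on its labels is the value at $X$ of an array.

When $X$ is fixed, we write $S=S_{x_0}$, $S'=S_{x_1}$ and $s=|S'|$, as well as $N=N_X$, $N'=N_{X^-}$ and $P=P_X$. Both $N$ and $N'$ are non-decreasing.

We shall use words whose letters are binary trees. They are compared by Higman's subword order, with letters compared by embeddability. For a word $a_1\dots a_k$, let $\comb(a_1\dots a_k)$ be the binary tree with a \emph{spine} $z_1,\dots,z_k$ and an extra leaf $z_{k+1}$, where the children of $z_i$ are $z_{i+1}$ and the root of a copy of $a_i$. Let $\bullet$ be the one-node tree and let $\circ=\comb(\bullet)$.

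Assume that the skeletons are simple. For $u\in S$ we define, by recursion from the leaves,
\[
\body(u)={\circ}\;{\circ}\;{\bullet}^{N(\rho(u))}\;c_1\dots c_j,\qquad
\word(u)=\body(u)^{N(\ell(u))}.
\]
Here $u_1,\dots,u_j$ are the children of $u$. If $u_i$ is ascending, then $c_i$ is the word $\word(u_i)$. If $u_i$ has level $0$, then $c_i$ is the single letter $\comb(\word(u_i))$. We define $\word'$ on $S'$ in the same way from $N'$. Put $t(X)=\comb(\word(r))$, where $r$ is the root of $S$.

\begin{Lemma}\label{lem:trees}
($\aca$) If $t(X)$ embeds into $t(X^-)$, then there is a gap map $S\to S'$.
\end{Lemma}
\begin{proof}
For $u\in S$ and $v\in S'$, write $u\trianglelefteq v$ if $\ell(u)\le\ell(v)$ and $\body(u)$ embeds into $\word'(v)$. We prove three facts. We use twice the following pigeonhole principle: if a word $w^k$ is cut into at most $k$ factors, then some factor contains a whole copy of $w$.

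\emph{(a) If $u\trianglelefteq v$, then $\rho(u)\le\rho(v)$.} Suppose that $\rho(v)<\rho(u)$, and expand $\word'(v)$ into letters. The nodes $w$ involved are those reached from $v$ by ascending steps. Levels along such a path are distinct, so the body of $w$ is repeated at most $M$ times, where $M$ is the product of $N'(\mu)$ over the levels $\mu$ of $S'$. Each repetition directly contributes at most $3sN'(\rho(w))$ letters. Since $\rho(w)<\rho(u)$, we have $M\,N'(\rho(w))\le P(\rho(u))$. So $\word'(v)$ has length at most $3s^2P(\rho(u))<N(\rho(u))$. It is shorter than $\body(u)$, a contradiction.

\emph{(b) If $\word(u)$ embeds into $\word'(v)$, then $u\trianglelefteq w$ for some $w$ reached from $v$ by zero or more ascending steps.} Let $\lambda=\ell(u)$, and expand $\word'(v)$ only at nodes of level below $\lambda$. This cuts it into blocks. Each block is a single letter, a power of $\bullet$, or a word $\word'(w)$ where $\ell(w)\ge\lambda$ and $w$ is reached from $v$ by ascending steps. The body of an expanded node is repeated at most $P(\lambda)$ times and contributes at most $3s$ blocks each time. So there are at most $3s^2P(\lambda)<N(\lambda)$ blocks, and some copy of $\body(u)$ embeds into a single block. As $\body(u)$ contains $\circ$ twice, this block is of the third kind.

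\emph{(c) If $\ell(u)=\ell(v)=0$ and $\comb(\word(u))$ embeds into $\comb(\word'(v))$, then $u\trianglelefteq w$ for some descendant $w$ of $v$.} The inner nodes of $\comb(\word'(v))$ are partitioned into the spines of the combs nested in it, counting the copies of $\circ$. A downward path meets at most $s+1$ of these spines, one after another. The spine $z_1,z_2,\dots$ of $\comb(\word(u))$ is mapped to inner nodes on one such path. If $z_i$ and $z_{i+1}$ land on the same spine, then preservation of infima forces the letter at $z_i$ into the letter at the image of $z_i$. Hence $\word(u)$ is cut into at most $2(s+1)\le N(0)$ factors. Each is a single letter or embeds into $\word'(w)$ for a descendant $w$ of $v$. Some factor contains a copy of $\body(u)$, and it cannot be a single letter.

We now define $h$ from the root downwards so that $u\trianglelefteq h(u)$. By (a), this guarantees (G1). The image of the root is given by (c). If $u'$ is an ascending child of $u$, then $\word(u')$ embeds into $\word'(h(u))$, and (b) provides $h(u')$ satisfying (G2). If $u'$ is a child of level $0$, then $\comb(\word(u'))$ embeds into a letter of $\word'(h(u))$. It is too large to embed into $\bullet$ or $\circ$, so this letter is $\comb(\word'(v))$ for a proper descendant $v$ of $h(u)$ of level $0$. Then (c) provides $h(u')$ satisfying (G3).
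\end{proof}

\begin{Corollary}\label{cor:lower}
($\aca$) If the finite binary trees form a bqo, then $\tlpp$ holds.
\end{Corollary}
\begin{proof}
Otherwise Theorem~\ref{thm:skel} gives a bad sequence of simple skeletons. By Lemma~\ref{lem:trees}, the array $X\mapsto t(X)$ is bad.
\end{proof}

\section{Skeletons and arrays of graphs}\label{sec:graphs}

We keep the notation introduced after \eqref{eq:scale}, but the skeletons need no longer be simple. We build a graph $G(X)$ from $S$ and $N$ in three steps.

First, give each node $u$ of $S$ a new leaf child, whose level is $\rho(u)\in\Delta$. Call the resulting tree $S^+$.

Second, unfold $S^+$ into a tree with \emph{main} and \emph{auxiliary} nodes. The main nodes are copies of nodes of $S^+$ and keep their levels, and the root is a copy of the root. A copy of a non-leaf $u$ has $N(\infty+2)$ auxiliary children, of level $\infty$. Each of these has as children $N(\infty+2)$ copies of every child of $u$.

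Third, replace each node $y$ of the unfolding by a clique $C_y$ on $N(\infty+1)$ vertices. If $y$ has level $\lambda$ and is not the root, join $C_y$ to the clique of its parent by a matching of size $N(\lambda)$.

\begin{Lemma}\label{lem:graphs}
($\aca$) If $G(X)$ is a minor of $G(X^-)$, then there is a gap map $S\to S'$.
\end{Lemma}
\begin{proof}
Fix a model of the minor: disjoint connected branch sets in $G(X^-)$, one for each vertex of $G(X)$, such that adjacent vertices have adjacent branch sets. Every matching of $G(X^-)$ has size at most $D=N'(\infty)$. Every clique $C_y$ of $G(X)$ has $K=N(\infty+1)\ge9D$ vertices.

We first find, for each $y$, a clique $C_z$ of $G(X^-)$ that meets all $K$ branch sets of $C_y$. Pick one vertex in each of these branch sets. Choose a node $z$ of the target unfolding such that each component left by deleting $z$ carries at most $K/2$ of the picked vertices. Suppose that one of the branch sets misses $C_z$. It then lies in the set $U$ of vertices belonging to one component, and at most $D$ edges leave $U$. Every other branch set of $C_y$ is adjacent to it, so it lies in $U$ or contains the outer end of one of these edges. This gives $K\le K/2+D$, which is false. We fix such a $z$ and call it the \emph{home} of $y$.

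Let $y$ have level $\lambda$. Its matching yields $N(\lambda)$ disjoint paths between the cliques at the homes of $y$ and of its parent. Since $N'(\mu)<N(\lambda)$ for every label $\mu<\lambda$ of $S'$, we obtain:
\begin{equation}\label{eq:cut}
\text{every tree edge between these two homes joins a node of level $\ge\lambda$ to its parent.}
\end{equation}

Say that a main node $y$ \emph{sits at} a main node $z$ if the home of $y$ is $z$ or an auxiliary child of $z$. Let $y$ be a copy of $u$ that sits at $z$, and let $u'$ be a child of $u$ in $S^+$. We claim that some copy of $u'$ sits at a proper descendant $z'$ of $z$ such that all nodes of $(z,z']$ have level $\ge\ell(u')$.

The subtrees at the auxiliary children of $y$ span $N(\infty+2)>|C_z|$ disjoint connected subgraphs. So there is an auxiliary child $a$ of $y$ such that the model of the whole subtree at $a$ avoids $C_z$. By \eqref{eq:cut}, the home of $a$ is $z$ or an auxiliary child of $z$. It cannot be $z$, so it is an auxiliary child $b$. The model of the subtree at $a$ is connected, meets $C_b$ and avoids $C_z$. It therefore lies in the cliques of the subtree at $b$. Among the $N(\infty+2)>|C_b|$ children of $a$ that are copies of $u'$, choose $y'$ such that the branch sets of $C_{y'}$ avoid $C_b$. The home of $y'$ is then a proper descendant of $b$. The claim follows from \eqref{eq:cut} applied to $y'$.

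Start at the root, apply the claim repeatedly, and forget which copies were used. We get a map $h\colon S^+\to(S')^+$ such that, for each child $u'$ of a node $u$, the node $h(u')$ is a proper descendant of $h(u)$ and all nodes of $(h(u),h(u')]$ have level $\ge\ell(u')$. Each $u\in S$ has a child in $S^+$, so $h(u)$ is not a leaf and belongs to $S'$. All of $\Lambda$ lies below $R$, so the new leaf of $u$ is sent to the new leaf of $h(u)$. Hence $\rho(u)\le\rho(h(u))$, and the restriction of $h$ to $S$ is a gap map.
\end{proof}

Together with Theorem~\ref{thm:skel}, this gives a result that is stronger than we need.

\begin{Corollary}\label{cor:llpp}
($\aca$) If the finite graphs form a bqo under the minor relation, then $\llpp$ holds.
\end{Corollary}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By Corollary~\ref{cor:llpp} we may use $\llpp$. We apply it to a layered version of the tree with which Marcone \cite{Marcone} derived $\pica$ from the existence of leftmost paths.

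Given $A$, identify $\N$ with the set of triples $(n,e,k)$, increasingly in each argument. Put $\nu=\omega$ and $\lv(n,e,k)=n$, and let $d$ be constantly $1$. Write $f_{<n}$ for the rows of $f$ below $n$. Let $(T^Z_e)_{e\in\N}$ be a uniformly $Z$-computable list of trees whose sets of paths are all the $\Pi^0_1(Z)$ classes. Consider the following requirements on $f$:
\[
\text{if }f(n,e,0)=0,\text{ then }k\mapsto f(n,e,k+1)\text{ is a path of }T_e^{A\oplus f_{<n}}.
\]
Let $T$ consist of the strings $\sigma$ from which no violation is computed within $|\sigma|$ steps. A violation for $(n,e)$ involves only the rows $\le n$, and cannot occur if row $n$ agrees with $d$. So this is a layered tree.

Take a path $f$ given by $\llpp$ for $\alpha=\omega+1$, and put $Y=(A\oplus f)^{(\alpha)}$. Suppose that $Y$ computes a path $g$ of $T_e^{A\oplus f_{<n}}$. Then $f(n,e,0)=0$. Otherwise we could replace the entries $f(n,e,\cdot)$ by $0$ followed by $g$, and the rows above $n$ by those of $d$. The result would be a $Y$-computable path to the left of $f$.

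Let $\mathcal M$ be the coded $\omega$-model of the sets computable from some $A\oplus f_{<n}$. We have shown that $T_e^{A\oplus f_{<n}}$ has a path in $\mathcal M$ if and only if it has a $Y$-computable path, if and only if $f(n,e,0)=0$. So for each sequence of trees in $\mathcal M$, the set of indices of those with a path in $\mathcal M$ belongs to $\mathcal M$. This gives $\mathcal M\models\pica$, by \cite[Lemma VI.1.1]{Simpson}.

The full satisfaction relation of $\mathcal M$ is computable from $Y$. If transfinite induction for some formula fails in $\mathcal M$ along a linear order $L\in\mathcal M$, then $Y$ computes a descending sequence in $L$. The tree of finite descending sequences in $L$ then has a path in $\mathcal M$, so $L$ is not a well-order in $\mathcal M$. Hence $\mathcal M\models\mathsf{BI}$.
\end{proof}

\section{Generalized Kruskal's Theorem from $\tlpp$}\label{sec:upper}

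For the upper bound we use locally minimal bad arrays, as Marcone \cite{Marcone} and Towsner \cite{Towsner} did for sequences. We must bound in advance the number of jumps needed to find a smaller bad array.

The clopen Ramsey theorem is proved in $\atr$ by an arithmetical recursion along the Kleene--Brouwer order of the front; see \cite[Section V.9]{Simpson} and \cite{Clote}. This gives the following effective form. For each front $F^*$ on $\N$ there is a well-order $\gamma$ such that, for every infinite $B$ and every finite colouring $c$ of $F^*$, an infinite homogeneous subset of $B$ is uniformly computable from $(F^*\oplus\gamma\oplus B\oplus c)^{(\gamma)}$.

We write $F\rst B$ for the set of elements of $F$ contained in $B$. By the \emph{branches} of a tree we mean the subtrees at the children of its root, counted with multiplicity.

\begin{Lemma}\label{lem:descent}
($\atr$) Let $Q$ be a bqo and $F$ a front on $\N$. There are a well-order $\alpha$ and a set $A$ with the following property. For each bad array $f\colon F\rst B\to T(Q)$, the set $(A\oplus B\oplus f)^{(\alpha)}$ computes an infinite $H\subseteq B$ and a bad array $g\colon F\rst H\to T(Q)$ such that each $g(\sigma)$ is a branch of $f(\sigma)$.
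\end{Lemma}
\begin{proof}
Let $F^*$ be the front of the shortest initial segments of sets $X$ that determine the $F$-segments of $X^-$, of $X^{--}$, and of $\sigma\cup X$ for all $\sigma\subseteq[0,x_0)$. Take $\gamma$ for $F^*$ as above. Put $\alpha=\gamma\cdot(\omega+1)$, and let $A$ code $Q$, $F$, $F^*$, $\gamma$ and $\alpha$. We shall thin out $B$ by a sequence of at most $\omega$ applications of the clopen Ramsey theorem, all to colourings of $F^*$ and all but finitely many chosen uniformly. This gives the bound on the complexity. Throughout, $X$ ranges over the infinite subsets of the current set.

Since $Q$ is a bqo, we may assume that the root label of $f(X)$ is always below that of $f(X^-)$. Then the branches of $f(X)$ cannot be embedded into distinct branches of $f(X^-)$. By Hall's theorem there is a set $V(X)$ of branches of $f(X)$ with $|W(X)|<|V(X)|$, where $W(X)$ is the set of branches of $f(X^-)$ into which some member of $V(X)$ embeds. Take the first such set in a fixed enumeration, and put $k(X)=|V(X)|$. To obtain a bad array, it suffices to choose $g(X)\in V(X)$ so that $g(X^-)\notin W(X)$ always holds. After thinning, we are in one of two cases.

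In the first case, $k(X^-)>2^{x_0+1}k(X)$ for all $X$. Letting $n$ range over the elements of the current set below $x_0$, we have
\[
\sum_n|W(\{n\}\cup X)|\le\sum_n k(\{n\}\cup X)\le\sum_n2^{-n-1}k(X)<k(X).
\]
So we can let $g(X)$ be the first member of $V(X)$ that lies in none of the sets $W(\{n\}\cup X)$.

In the second case, $k(X^-)\le2^{x_0+1}k(X)$ for all $X$. Take an initial segment $\tau$ of the current set that determines the value of $k$. Applying the inequality $|\tau|$ times shows that $k$ is bounded on the sets lying above $\tau$. So we may assume that $k$ is constant. Enumerate $V(X)$ as $v_1(X),\dots,v_k(X)$. Since $|W(X)|<k$, there is an $i$ with $v_i(X^-)\notin W(X)$. We may assume that the least such $i$ is constant, and put $g(X)=v_i(X)$.

It remains to make $g(X)$ depend only on the $F$-segment of $X$. Choose the elements $h_0<h_1<\dots$ of $H$ one at a time from the current set. After choosing $h_j$, consider each $\sigma\in F$ with $h_j\in\sigma\subseteq\{h_0,\dots,h_j\}$, and thin out the current set above $h_j$ so that $Y\mapsto g(\sigma\cup Y)$ becomes constant. This map takes finitely many values, as $f(\sigma)$ has finitely many branches, and it depends only on the $F^*$-segment of $Y$.
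\end{proof}

\begin{Theorem}\label{thm:upper}
($\aca$) $\tlpp$ implies Generalized Kruskal's Theorem.
\end{Theorem}
\begin{proof}
Recall that $\tlpp$ implies $\atr$. Let $Q$ be a bqo, and suppose that there is a bad array in $T(Q)$. We may assume that its domain is a front $F$ on $\N$. Take $\alpha$ and $A$ from Lemma~\ref{lem:descent}.

We code a pair $(B,f)$, where $B=\{b_0<b_1<\dots\}$ and $f\colon F\rst B\to T(Q)$, by a sequence. Its $i$-th entry codes $b_i$ and the values $f(\sigma)$ with $\max\sigma=b_i$. We choose the coding so that an entry decreases when some of these values are replaced by their branches. A failure of badness is witnessed by two values of $f$. So the codes of bad arrays are the paths of an $A$-computable tree, which has a path by assumption. Let $(B,f)$ be a path given by $\tlpp$, and let $(H,g)$ be as in Lemma~\ref{lem:descent}.

Let $m$ be the least of the numbers $\max\sigma$ for $\sigma\in F\rst H$, and put $B'=(B\cap[0,m])\cup H$. For $\sigma\in F\rst B'$, let $f'(\sigma)=g(\sigma)$ if $\sigma\subseteq H$, and $f'(\sigma)=f(\sigma)$ otherwise. To see that $f'$ is bad, let $\sigma$ and $\tau$ be the $F$-segments of $X$ and $X^-$ for some $X\subseteq B'$. If $\sigma\subseteq H$, then $\max\sigma\ge m$, so $X\subseteq H$ and $f'(\sigma)=g(\sigma)\not\le g(\tau)=f'(\tau)$. Otherwise $f'(\sigma)=f(\sigma)$. This tree does not embed into $f(\tau)$, and hence not into the subtree $f'(\tau)$ of $f(\tau)$.

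The codes of $(B',f')$ and $(B,f)$ agree before the entry with $b_i=m$, and at that entry the first is smaller. Since $(B',f')$ is computable from $(A\oplus B\oplus f)^{(\alpha)}$, this contradicts the choice of $(B,f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Theorem~\ref{thm:upper} gives (1)$\Rightarrow$(2), and Corollary~\ref{cor:lower} gives (4)$\Rightarrow$(1). An embedding of rooted trees exhibits one underlying tree as a minor of the other, so (2)$\Rightarrow$(3).

For (3)$\Rightarrow$(4), let $\hat t$ be the unrooted tree formed by joining the roots of two copies of a binary tree $t$ to a new vertex. Suppose that $\hat t$ is a minor of $\hat u$. All degrees are at most three, so $\hat u$ contains a subdivision of $\hat t$. Root $\hat u$ at its new vertex. One of the two subdivided copies of $t$ avoids the vertex of the subdivision closest to the root. This copy lies inside a single copy of $u$, and its own root is its topmost vertex. So $t$ embeds into $u$. Hence $t\mapsto\hat t$ turns bad arrays of binary trees into bad arrays for the minor relation.
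\end{proof}

\section{Conclusions, remarks, and further work}

\subsection{Iterated ideals of trees}
By \cite[Section 3]{PS}, a quasi-order is a bqo exactly when all its orders of iterated ideals are wqos. Theorem~\ref{thm:trees} thus measures the strength of the statement that the iterated ideals of binary trees are wqos. It shows that no reduction of these orders to iterated power sets and Higman's construction, like the one found in \cite{PS} for sequences, can be carried out in $\atr$ or even in $\mathsf{BI}$. In this sense the conjecture of Pakhomov and Sold\`a holds for the Kruskal operator, and the obstruction appears already without labels. It would be interesting to compute the maximal order types of the individual orders of iterated ideals.

\subsection{Ordered trees}
One can also order the children of each node and require embeddings to respect this order. There are then fewer embeddings, so our lower bound still applies. Our proof of the upper bound does not, because it uses Hall's theorem. To extend it, one would need a version of Lemma~\ref{lem:descent} in which the branches are compared by Higman's order.

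\subsection{Graph minors}
Corollary~\ref{cor:llpp} yields $\llpp$ for every well-order $\nu$, whereas Theorem~\ref{thm:graphs} uses only $\nu=\omega$. The graphs involved are just cliques joined by matchings along a tree, so the strength comes from separations of unbounded order and owes nothing to surfaces. We do not know whether $\llpp$, together with the Graph Minor Theorem, suffices to prove that the finite graphs are a bqo.

\end{document}
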